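\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A polynomial improvement for the Ramsey numbers\\ of odd wheels versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The wheel $W_\ell$ consists of a cycle of length $\ell$ and one more vertex adjacent to the whole cycle. The probabilistic deletion method gives $r(W_\ell,K_t)\geq t^{2+1/(\ell-1)-o(1)}$. Polynomial improvements over this method have recently been found for cliques and for odd cycles. We obtain one for odd wheels, showing that $r(W_\ell,K_t)\geq t^{2+1/(\ell-2)-o(1)}$ for every fixed odd $\ell\geq 5$. In particular, the exponent for $W_5$ rises from $9/4$ to $7/3$. The construction starts from a triangle-free graph whose neighbourhoods are covered by a small family of blocks, and adds a sparse random graph inside each block.
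\end{abstract}

\section{Introduction}

For a graph $F$, the Ramsey number $r(F,K_t)$ is the least $n$ such that every $F$-free graph on $n$ vertices has an independent set of size $t$. A central problem in Ramsey theory is to find its order of growth when $F$ is fixed and $t\to\infty$. The standard lower bound comes from taking a random graph and destroying its copies of $F$. If $F$ contains a cycle, the methods of Spencer \cite{Spe77} and Krivelevich \cite{Kri95} give
\begin{equation}\label{eq:deletion}
r(F,K_t)=\Omega\big((t/\log t)^{m_2(F)}\big),\qquad\text{where}\qquad m_2(F)=\max_{F'\subset F,\ v(F')\geq 3}\frac{e(F')-1}{v(F')-2}.
\end{equation}
The exponent corresponds to the \emph{deletion threshold}, the density beyond which a typical edge of the random graph lies in many copies of $F$. It is the correct exponent for the triangle, where $r(K_3,K_t)=\Theta(t^2/\log t)$ \cite{Kim95}. For larger cliques and longer cycles, the analysis of the $F$-free process by Bohman and Keevash \cite{BK10} improves (\ref{eq:deletion}) only by a power of $\log t$.

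Polynomial improvements came much later. Mubayi and Verstra\"ete \cite{MuV24} obtained them for certain short cycles, using finite geometry (see also \cite{CMMV24}). Mattheus and Verstra\"ete \cite{MaV24} proved that $r(K_4,K_t)=t^{3+o(1)}$, and Brada\v{c} \cite{Bra26} proved that $r(K_s,K_t)=t^{s-1+o(1)}$ for every fixed $s$. In a different direction, Hefty, Horn, King and Pfender \cite{HHKP25} improved the constant for $r(K_3,K_t)$ by superimposing two blow-ups of random graphs. Campos, Jenssen, Michelen, Pfender and Sahasrabudhe \cite{CJMPS25} then used such graphs to pass the deletion threshold for all odd cycles of length at least five.

Here we consider the wheel $W_\ell$, formed by joining a vertex, the \emph{hub}, to every vertex of a cycle $C_\ell$, the \emph{rim}. The edges at the hub are called \emph{spokes}. For odd $\ell$ we have
\begin{equation}\label{eq:known}
t^{2+\frac{1}{\ell-1}-o(1)}\leq r(W_\ell,K_t)\leq t\cdot r(C_\ell,K_t)=O\big(t^{2+\frac{2}{\ell-1}}\big).
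\end{equation}
The first inequality is (\ref{eq:deletion}). The second holds because a $W_\ell$-free graph with no independent set of size $t$ has maximum degree less than $r(C_\ell,K_t)$, and the last estimate follows from a theorem of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS78}. As $W_3=K_4$, the result of Mattheus and Verstra\"ete determines the exponent for $\ell=3$. Longer wheels do not contain $K_4$, and to our knowledge the exponent on the left of (\ref{eq:known}) was the best available for every odd $\ell\geq5$. We show that it is never the true exponent.

\begin{theorem}\label{thm:main}
For every fixed odd $\ell\geq 5$,
$$r(W_\ell,K_t)=\Omega\left(\frac{t^{2+\frac{1}{\ell-2}}}{(\log t)^{49\ell}}\right).$$
\end{theorem}

The power of the logarithm is chosen for convenience. The graphs that we construct avoid $K_4,W_5,W_7,\dots,W_\ell$ simultaneously.

The exponent in Theorem \ref{thm:main} equals $1+m_2(C_\ell)$, so adding a hub gains a full factor of $t$ over the deletion bound for the rim. The theorem does not determine the exponent of $r(W_\ell,K_t)$, since a polynomial gap to the upper bound remains. For $W_5$ it narrows the range of possible exponents from $[9/4,5/2]$ to $[7/3,5/2]$.

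\section{The proof}

We begin with a variant of the triangle-free graph of Hefty, Horn, King and Pfender \cite{HHKP25}, taken so dense that its neighbourhoods are much larger than the independence number we want. Since the graph is made of blow-ups, these neighbourhoods are covered by a small family of sets, which we call blocks. We then put random edges inside the blocks. Placing random graphs in the blocks of a set system is a familiar technique, used for instance in \cite{DR11,MaV24}. We only add an edge when its ends lie in exactly one common block; a similar restriction appears in Chen's construction of $K_4$-free graphs \cite{Che26}. One cycle in a block is the rim of many wheels, and a single deletion destroys all of them. A saving of this kind is also behind the result of \cite{CJMPS25}.

Fix an odd $\ell\geq5$. Implicit constants may depend on $\ell$, logarithms are natural, and we omit roundings. Let $\lambda$ be a large integer and set
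$$q=\lambda^{\ell-2},\quad p=1/q,\quad m=q^2/\lambda,\quad n=q^2\lambda,\quad L=\log q,\quad k=qL^{7\ell},\quad t_0=qL^{21\ell}.$$
Note that $n/m=\lambda^2$ and $\lambda^3\leq q$.

Let $V$ be a set of $n$ vertices. For each \emph{colour} $c\in\{1,2\}$, let $F_c$ be a random graph $G(m,p)$ on $[m]$ and let $\pi_c:V\to[m]$ be a uniformly random map, all four objects being independent. We call $\pi_c(v)$ the $c$-\emph{label} of $v$. For $z\in[m]$, the set
$$X_c(z)=\{v\in V:\pi_c(v)\in N_{F_c}(z)\}$$
is a \emph{block} of colour $c$. Blocks with different indices $(c,z)$ are regarded as different.

Distinct vertices $u,v$ are $c$-\emph{twins} if $\pi_c(u)=\pi_c(v)$, and are $c$-\emph{joined} if $\pi_c(u)\pi_c(v)\in E(F_c)$. We say that the pair $uv$ is
\begin{itemize}[nosep]
\item $c$-\emph{free} if $u,v$ are neither $c$-twins nor $c$-joined, and lie in no common block of colour $c$;
\item \emph{degenerate} if $u,v$ are $c$-twins or $c$-joined for some $c$, or lie in at least two common blocks;
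\item \emph{eligible} if it is not degenerate and lies in a block, which is then unique.
\end{itemize}

\medskip
Given triangle-free subgraphs $F'_1\subset F_1$ and $F'_2\subset F_2$, to be chosen later, we define a graph $H$ on $V$ with two kinds of edges. A pair $uv$ is an \emph{ordinary edge of colour $c$} if $\pi_c(u)\pi_c(v)\in E(F'_c)$ and $uv$ is $(3-c)$-free. Each eligible pair is made a \emph{special edge} independently with probability $p$. No edge has both colours, and no edge is both ordinary and special.

The graph $H$ may contain short odd wheels. The next two definitions describe what we have to remove.

\begin{definition}
Let $X$ be a block of colour $c$. A \emph{circuit} in $X$ is a cyclic sequence of distinct vertices of $X$ in which every consecutive pair is either eligible (a \emph{link}) or a pair of $c$-twins (a \emph{jump}). We require that no two jumps are consecutive, and that the numbers $s$ of links and $j$ of jumps satisfy $s\geq3$ and $s+2j\leq\ell$.
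\end{definition}

\begin{definition}
Two distinct edges of $H$ \emph{conflict} if one of the following holds.
\begin{enumerate}[label=(C\arabic*),nosep]
\item They are ordinary edges of different colours in a triangle whose third edge is special.
\item They are special edges in a common triangle of $H$.
\item They are links of a circuit all of whose links are special edges.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:free}
Let $G$ be a subgraph of $H$ in which no two edges conflict. Then $G$ contains no $W_r$ with $r$ odd and $3\leq r\leq\ell$.
\end{lemma}

\begin{proof}
We first check that the ordinary edges form no triangle. Such a triangle would have two edges $xu,xv$ of the same colour $c$. Then $u,v\in X_c(\pi_c(x))$, so $uv$ is not $c$-free and cannot have colour $3-c$. It cannot have colour $c$ either, as $F'_c$ is triangle-free. Together with (C1) and (C2), this shows that
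\begin{equation}\label{eq:triangle}
\text{every triangle of $G$ consists of one special edge and two ordinary edges of the same colour.}
\end{equation}

Suppose that $G$ contains a wheel with hub $h$ and rim $v_1\dots v_r$, where $r\leq\ell$ is odd and indices are taken modulo $r$. By (\ref{eq:triangle}), no two consecutive spokes are special. Also, if $hv_i$ and $hv_{i+1}$ are both ordinary, then they have the same colour and $v_iv_{i+1}$ is special.

Now let $hv_i$ be special, and let $c$ and $c'$ be the colours of $hv_{i-1}$ and $hv_{i+1}$. By (\ref{eq:triangle}), the edges $v_iv_{i-1}$ and $v_iv_{i+1}$ also have colours $c$ and $c'$. Hence the pair $hv_i$ lies in both $X_c(\pi_c(v_{i-1}))$ and $X_{c'}(\pi_{c'}(v_{i+1}))$. An eligible pair lies in only one block, so $c=c'$ and $v_{i-1},v_{i+1}$ are $c$-twins.

It follows that all ordinary spokes have the same colour $c$, so their ends on the rim lie in the block $X=X_c(\pi_c(h))$. List these ends in cyclic order. If there are $j$ special spokes, then $j$ steps of this cyclic sequence are between $c$-twins and the other $s=r-2j$ steps are special edges of $G$. The number $s$ is odd. If $s=1$, then the ends of this special edge are $c$-twins, which is impossible. Thus $s\geq3$. After discarding every vertex that lies between two twin steps, we obtain a circuit in $X$ whose links are special edges of $G$. These conflict by (C3), a contradiction.
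\end{proof}

The main work is to show that $H$ can be chosen with few conflicts and with many edges in every large set. Call $I\subset V$ \emph{spread} if $|I|=k$ and at least one of $\pi_1,\pi_2$ is injective on $I$.

\begin{lemma}\label{lem:key}
For sufficiently large $\lambda$, the choices in the construction of $H$ can be made so that
\begin{enumerate}[label=(\alph*),nosep]
\item every set of $t_0$ vertices contains a spread set;
\item every spread set spans $\Omega(k^2p)$ edges of $H$;
\item every edge of $H$ conflicts with $O(L^{2\ell-2})$ other edges.
\end{enumerate}
\end{lemma}

We prove this in Sections \ref{sec:blocks} and \ref{sec:edges}. To remove the conflicts we use the following standard sampling argument.

\begin{lemma}\label{lem:thin}
Let $D$ be a positive integer and let $\Gamma$ be a graph of maximum degree less than $D$. Let $\mathcal A$ be a family of at most $\exp(N/(22D^3))$ subsets of $V(\Gamma)$, each of size at least $N>0$. Then some independent set of $\Gamma$ contains at least $N/(6D^3)$ elements of every member of $\mathcal A$.
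\end{lemma}

\begin{proof}
Mark each vertex independently with probability $1/D$, and keep the marked vertices that have no marked neighbour. The kept vertices form an independent set, and each vertex is kept with probability at least $1/(eD)$. Every $A\in\mathcal A$ contains at least $N/D^2$ vertices at pairwise distance at least three, and these are kept independently of each other. By the Chernoff bound, the probability that fewer than $N/(2eD^3)$ of them are kept is at most $\exp(-N/(8eD^3))$. As $8e<22$ and $2e<6$, a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $H$ from Lemma \ref{lem:key}, and let $\Gamma$ be the graph on $E(H)$ in which conflicting edges are adjacent. Let $\mathcal A$ consist of the sets $E(H[I])$ with $I$ spread, so that $|\mathcal A|\leq n^k\leq e^{3kL}$. With $D=L^{2\ell}$ and $N=\Omega(k^2p)=\Omega(kL^{7\ell})$ we have $N/D^3=\Omega(kL^{\ell})$, so Lemma \ref{lem:thin} applies. It gives a spanning subgraph $G$ of $H$ which has no conflicts and has an edge in every spread set. This graph is $W_\ell$-free by Lemma \ref{lem:free}, and has no independent set of size $t_0$ by Lemma \ref{lem:key}(a). Hence
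$$r(W_\ell,K_{t_0})>n=q^{2+\frac1{\ell-2}}.$$
For a given large $t$, take the largest $\lambda$ with $t_0\leq t$. Then $q=\Theta(t/(\log t)^{21\ell})$, and the theorem follows since $2+\frac{1}{\ell-2}\leq\frac73$.
\end{proof}

\subsection{The distribution of the blocks}\label{sec:blocks}

This subsection concerns only $F_1,F_2,\pi_1,\pi_2$. Put $\delta=1/(2\ell-4)$, so that $m=q^{2-2\delta}$. Let $y$ be a sufficiently large constant depending only on $\ell$, and let $v_0=y+4y^2/\delta$.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the following hold for both colours $c$.
\begin{enumerate}[label=(\roman*)]
\item Every fibre of $\pi_c$ has size at most $2\lambda^2$, and $F_c$ has maximum degree at most $2mp$. Consequently, every block has at most $4q\lambda$ vertices, and every vertex shares a block with at most $16q^2$ vertices.
\item Every subgraph of $F_c$ with $v\leq v_0$ vertices has at most $(2-\delta)v$ edges. Consequently, any two vertices of $F_c$ have fewer than $4/\delta$ common neighbours.
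\item Any two blocks have $O(\lambda^2)$ common vertices.
\item If $u,v$ are neither $c$-twins nor $c$-joined, then $O(q)$ vertices are $c$-joined to $v$ and share a block with $u$.
\item Every set of $t_0$ vertices contains a spread set.
\item If $\pi_c$ is injective on a $k$-set $I$, and at least $k^2/8$ pairs in $I$ are $(3-c)$-free, then at least $k^2p/16$ of these pairs are $c$-joined.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\lambda^2$ and $mp=q/\lambda$ are positive powers of $n$, so (i) follows from the Chernoff bound. For (ii), the expected number of subgraphs with $v\leq v_0$ vertices and more than $(2-\delta)v$ edges is $O(m^vp^{(2-\delta)v})=O(q^{-\delta v})$. The consequence holds because $K_{2,4/\delta}$ is such a graph.

By (i) and (ii), two blocks of the same colour share $O(\lambda^2)$ vertices. Given $F_1,F_2$ with maximum degree at most $2mp$, the size of the intersection of two blocks of different colours is binomial with mean at most $4np^2=4\lambda$. The Chernoff bound and a union bound give (iii).

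For (iv), consider first the vertices $x$ that share a block of colour $c$ with $u$. The labels $a=\pi_c(u)$ and $b=\pi_c(v)$ are distinct and non-adjacent. If $x$ is also $c$-joined to $v$, then $\pi_c(x)$ is an end of an edge between $N_{F_c}(a)$ and $N_{F_c}(b)$. Neither neighbourhood contains $a$ or $b$. So, given these neighbourhoods, each of size at most $2mp$, the number of edges between them is binomial with mean at most $4m^2p^3=4q/\lambda^2$. Since $q/\lambda^2\geq\lambda$, with probability $1-o(1)$ this number is $O(q/\lambda^2)$ for all such $a,b$. By (i), there are $O(q)$ choices for $x$.

Next consider blocks of colour $3-c$. Condition on $F_1,F_2$, with maximum degree at most $2mp$, and on the labels of $u$ and $v$. Independently for each other vertex $x$, the probability that $x$ is $c$-joined to $v$ and shares a block of colour $3-c$ with $u$ is at most $2p\cdot(2mp)^2/m$. The expected number of such vertices is at most $8nmp^3=8q$. The Chernoff bound and a union bound over $u,v$ complete the proof of (iv).

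If (v) fails, then there are $k$-sets $Y_1,Y_2\subset[m]$ with $|\pi_1^{-1}(Y_1)\cap\pi_2^{-1}(Y_2)|\geq t_0$. For fixed $Y_1,Y_2$ this size is binomial with mean $nk^2/m^2\leq k^2/q=o(t_0)$, so it reaches $t_0$ with probability at most $e^{-t_0}$. There are at most $m^{2k}=e^{o(t_0)}$ choices of $Y_1,Y_2$.

For (vi), condition on $\pi_1,\pi_2$ and $F_{3-c}$. This determines the $(3-c)$-free pairs. If $\pi_c$ is injective on $I$, then the pairs in $I$ are $c$-joined independently with probability $p$. So a given $I$ violates (vi) with probability at most $\exp(-k^2p/64)=o(n^{-k})$.
\end{proof}

From now on we fix $F_1,F_2,\pi_1,\pi_2$ satisfying Lemma \ref{lem:typical}. Degenerate pairs cannot be special edges, so we need to know that they do not dominate any large set. Sampling reduces this to a question about sets of bounded size, where property (ii) applies.

\begin{lemma}\label{lem:degenerate}
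Every set $I$ of $k$ vertices contains at least $k^2/4$ non-degenerate pairs.
\end{lemma}

\begin{proof}
Let $Y$ be a uniformly random $y$-subset of $I$. Call $Y$ \emph{good} if it contains no twins of either colour and no two blocks share three vertices of $Y$. Each vertex has $O(\lambda^2)$ twins. A pair of vertices that are not twins lies in $O(1)$ blocks by (ii), so by (iii) it extends to $O(\lambda^2)$ triples contained in two blocks. Therefore $Y$ is good with probability $1-O(\lambda^2/k)=1-o(1)$.

Suppose that $Y$ is good, and fix a colour $c$. Let $S=\pi_c(Y)$, let $d(z)=|N_{F_c}(z)\cap S|=|X_c(z)\cap Y|$, and let $Z=\{z:d(z)\geq2\}$. By (ii), $|Z|\leq4y^2/\delta$, so $|S\cup Z|\leq v_0$. Using (ii) again, and then $|Z|\leq\frac12\sum_{z\in Z}d(z)$, we get
$$\sum_{z\in Z}d(z)\leq e(F_c[S\cup Z])+e(F_c[S])\leq 4y+(2-\delta)|Z|\leq4y+\Big(1-\frac\delta2\Big)\sum_{z\in Z}d(z).$$
Thus $\sum_{z\in Z}d(z)\leq8y/\delta$. Adding the two colours, the sum of $|X\cap Y|$ over all blocks $X$ with $|X\cap Y|\geq2$ is at most $Ky$, where $K=16/\delta$.

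The blocks with at most $\sqrt y$ vertices in $Y$ therefore cover at most $Ky^{3/2}$ pairs of $Y$. There are at most $K\sqrt y$ other blocks, and any two of them have at most one pair of $Y$ in common. By (ii), at most $4y$ pairs of $Y$ are joined in some colour. Hence $Y$ has at most
$$Ky^{3/2}+K^2y+4y\leq\frac1{10}\binom y2$$
degenerate pairs, as $y$ is large in terms of $\ell$.

The proportion of degenerate pairs in $I$ equals the expected proportion in $Y$, so it is at most $1/10+o(1)$.
\end{proof}

\subsection{Choosing the edges}\label{sec:edges}

To count circuits we use the following consequence of the Kim--Vu inequality.

\begin{proposition}[\cite{KV00}]\label{prop:KV}
For every $d$ there is a constant $C_d$ with the following property. Let $P$ be a multilinear polynomial of degree at most $d$, with non-negative coefficients, in $N$ independent indicator variables. Suppose that $M\geq1$ and that $\mathbb E[\partial_AP]\leq M$ for every set $A$ of variables, including the empty set, where $\partial_A$ denotes differentiation with respect to all variables in $A$. Then for every $\theta>1$,
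$$\mathbb P\big(P>C_dM\theta^d\big)\leq C_dN^{d-1}e^{-\theta}.$$
\end{proposition}

The next lemma is the place where the relation $q=\lambda^{\ell-2}$ is needed. A link offers about $\lambda$ choices and a jump offers about $\lambda^2$, which matches the fact that a jump uses up two edges of the rim.

\begin{lemma}\label{lem:circuits}
With probability $1-o(1)$ over the choice of the special edges, every eligible pair is a link of $O(L^{2\ell-2})$ circuits whose other links are all special.
\end{lemma}

\begin{proof}
Fix an eligible pair $e$ and let $X$ be the block containing it. Every circuit with link $e$ is a circuit in $X$. The number $P$ of such circuits whose other links are special is a multilinear polynomial of degree at most $\ell-1$ in the indicators of the special edges. We claim that $\mathbb E[\partial_AP]=O(1)$ for every set $A$ of eligible pairs other than $e$. We may assume that $|A|\leq\ell-1$.

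This expectation is the sum, over the circuits containing all of $A\cup\{e\}$ as links, of $p$ raised to the number of remaining links. There are $O(1)$ ways to choose the cyclic pattern of links and jumps, together with the positions and orientations of the members of $A\cup\{e\}$. Removing these members breaks the circuit into paths with prescribed ends, and we bound the contribution of each path separately.

A path without links has no internal vertex, because jumps are not consecutive. Consider a path with $s'\geq1$ links and $j'$ jumps. As $e$ has been removed, $s'+2j'\leq\ell-1$. Choose the internal vertices by walking from both ends towards one fixed link. By Lemma \ref{lem:typical}(i), each other link gives at most $4q\lambda$ choices and each jump gives at most $2\lambda^2$. So the path contributes a factor of at most
$$(4q\lambda)^{s'-1}(2\lambda^2)^{j'}p^{s'}=O\big(\lambda^{s'+2j'-1}/q\big)=O\big(\lambda^{\ell-2}/q\big)=O(1).$$
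This proves the claim. Proposition \ref{prop:KV} with $\theta=L^2$ now shows that $P=O(L^{2\ell-2})$ with probability $1-n^{-\omega(1)}$, and we take a union bound over $e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Part (a) is Lemma \ref{lem:typical}(v).

We now choose $F'_c$. Let $\Gamma_c$ be the graph on $E(F_c)$ in which two edges are adjacent if they lie in a common triangle. It has bounded maximum degree by Lemma \ref{lem:typical}(ii). For each $I$ satisfying the hypotheses of Lemma \ref{lem:typical}(vi), consider the edges of $F_c$ of the form $\pi_c(u)\pi_c(v)$, where $uv$ is a $(3-c)$-free pair in $I$. There are at least $k^2p/16$ of them, and there are at most $e^{3kL}$ sets $I$. By Lemma \ref{lem:thin}, some triangle-free $F'_c\subset F_c$ retains $\Omega(k^2p)$ of these edges for every such $I$. Each such $I$ then spans $\Omega(k^2p)$ ordinary edges.

Next we choose the special edges. With probability $1-o(1)$ they satisfy Lemma \ref{lem:circuits} and the following three statements.
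\begin{enumerate}[label=(S\arabic*)]
\item Every $k$-set with at least $k^2/8$ eligible pairs spans at least $k^2p/16$ special edges.
\item If $u,v$ are neither $c$-twins nor $c$-joined, then there are at most $L$ vertices $x$ such that $ux$ is special and $x$ is $c$-joined to $v$.
\item For distinct $u,v$, there are at most $L$ vertices $x$ such that $ux$ and $vx$ are both special.
\end{enumerate}
Indeed, a given set violates (S1) with probability at most $\exp(-k^2p/64)=o(n^{-k})$. The quantities in (S2) and (S3) are sums of independent indicators. Their means are $O(q)\cdot p$ and at most $16q^2p^2$, by parts (iv) and (i) of Lemma \ref{lem:typical}. Both means are bounded, so each quantity exceeds $L$ with probability at most $(O(1)/L)^L=n^{-\omega(1)}$. Fix special edges with all these properties.

For (b), let $I$ be spread, with $\pi_c$ injective on $I$. A non-degenerate pair is either eligible or both $1$-free and $2$-free. By Lemma \ref{lem:degenerate}, $I$ therefore contains at least $k^2/8$ eligible pairs or at least $k^2/8$ pairs that are $(3-c)$-free. In the first case it spans $\Omega(k^2p)$ special edges by (S1). In the second it spans $\Omega(k^2p)$ ordinary edges by the choice of $F'_c$.

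For (c), first let $uv$ be an ordinary edge of colour $c$. Up to exchanging $u$ and $v$, each of its conflicts is given by a vertex $x$ such that $ux$ is special and $x$ is $(3-c)$-joined to $v$. Since $uv$ is $(3-c)$-free, (S2) bounds the number of conflicts by $2L$.

Now let $uv$ be special. Up to exchanging $u$ and $v$, a conflict of type (C2) is given by a vertex $x$ such that $ux$ is special and $vx$ is special, $1$-joined or $2$-joined. As $uv$ is not degenerate, (S2) and (S3) give at most $6L$ such conflicts. By Lemma \ref{lem:circuits}, there are $O(L^{2\ell-2})$ conflicts of type (C3). This proves (c).
\end{proof}

\section{Concluding remarks}

We have shown that for every odd $\ell\geq5$,
$$t^{2+\frac1{\ell-2}-o(1)}\leq r(W_\ell,K_t)=O\big(t^{2+\frac2{\ell-1}}\big).$$

The following heuristic calculation indicates that changing the parameters will not improve our argument. Keep $p=1/q$ and $n=q^2\lambda$, with $\lambda$ now arbitrary, and let the fibres of $\pi_c$ have size $\tau$. A vertex then lies in about $q\lambda^2/\tau$ special edges, so an ordinary edge has about $\lambda^2/\tau$ conflicts of type (C1). This forces $\tau\gtrsim\lambda^2$. On the other hand, a special edge lies in about $\lambda^{\ell-4}\tau/q$ circuits with one jump and $\ell-2$ special links. Together these give $\lambda^{\ell-2}\lesssim q$, even if circuits without jumps are ignored.

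The parity of $\ell$ is used only in Lemma \ref{lem:free}, but there it is essential. In an even wheel every second spoke may be special. All the ordinary spokes then end in a single class of twins, and the wheel gives no circuit. It would be interesting to pass the deletion threshold for even wheels as well.

Finally, (\ref{eq:known}) shows that adding a hub multiplies the Ramsey number by at most $t$. For the triangle this is tight up to a factor of $t^{o(1)}$ by \cite{MaV24}. Is $r(W_\ell,K_t)=t^{1-o(1)}\,r(C_\ell,K_t)$ for every odd $\ell$?

\end{document}
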